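# Counting bound states of $(-\Delta)^s-V$ for $s\ge d/2$ with Bessel's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the bounds of Breteaux, Faupin and Grasselli on the number of negative eigenvalues of $(-\Delta)^s-V$ on $\mathbb R^d$, for all $d\ge1$ and all real $s\ge d/2$. Each case follows by imposing finitely many linear conditions and applying Bessel's inequality at each point. The proof uses no Birman–Schwinger principle, trace ideals, dyadic decompositions or covering lemmas. It also gives the optimal constant when $s-d/2$ is not an integer, and removes the double logarithm from the bound for $s=d/2$.

## 1. Introduction

Let $V:\mathbb R^d\to[0,\infty)$ be measurable and let $s\ge d/2$. Put
$$
v=\sqrt V,\qquad n=\lfloor s-\tfrac d2\rfloor,\qquad D=\binom{d+n}{d},\qquad \mathbf h=\frac{e^e}{d}\,(-\Delta+|x|^2).
$$
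Thus $D$ is the number of multi-indices with $|\alpha|\le n$, and $\mathbf h\ge e^e$. The Fourier transform is unitary, $\|\cdot\|$ is the norm of $L^2(\mathbb R^d)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants in $\lesssim$ depend only on $d$, $s$ and any indicated subscript.

### Known results

Let $N_{<0}(H_s)$ be the number of negative eigenvalues of $H_s=(-\Delta)^s-V$, counted with multiplicity. Breteaux, Faupin and Grasselli [2, Theorems 1.1 and 1.5] proved that, for $\varepsilon>0$,
$$
N_{<0}(H_s)-D\ \lesssim_\varepsilon\
\begin{cases}
\int |x|^{2s-d}\,V\,dx, & s-\frac d2\notin\mathbb Z,\\[3pt]
\int \langle x\rangle^{2s-d}(1+\ln\langle x\rangle)\,V\,dx, & s-\frac d2\in\{1,2,\dots\},\\[3pt]
\|(\ln\mathbf h)^{1/2}(\ln\ln\mathbf h)^{1/2+\varepsilon}v\|^2, & s=\frac d2 .
\end{cases}
\tag{1}
$$
This extends Bargmann's bound [1] and, for integer $s$, work of Egorov and Kondratiev [5].

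The proof in [2] splits the Birman–Schwinger operator into low and high frequencies. The low frequencies are estimated by summing over annuli, with a separate spatial cutoff for each annulus. For $s=d/2$, the high frequencies require a spectral decomposition of $\mathbf h$ and the weak Schatten class estimates of Cwikel and Simon, with their constants tracked as the exponents tend to $2$.

The critical case $s=d/2$ has also been studied through $L\log L$ estimates. For $d=2$, Shargorodsky [12], building on Solomyak [13], proved
$$
N_{<0}(H_1)-1\lesssim\|V\|_{L\log L}+\int V(1+\ln\langle x\rangle)\,dx .
$$
Sukochev and Zanin [14] proved the corresponding weak trace class estimate for $(1-\Delta)^{-d/4}V(1-\Delta)^{-d/4}$ in every dimension. They treat the torus using Trudinger's inequality and Besicovitch coverings, and pass to $\mathbb R^d$ by an inversion. Liu and Zhang [8] recently gave an elementary proof of the torus estimate. To reach (1) by this route, one still needs the transfer to $\mathbb R^d$ and a low-frequency estimate that replaces $1-\Delta$ by $-\Delta$.

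### The theorem

For $u$ in the Sobolev space $H^s(\mathbb R^d)$, let $\mathcal E(u)=\int|\xi|^{2s}|\hat u|^2\,d\xi$. Let $N(V)$ be the supremum of the dimensions of the subspaces $L\subset H^s$ such that
$$
\mathcal E(u)<\int V|u|^2\,dx\qquad\text{for all } u\in L\setminus\{0\}.
\tag{2}
$$
The right side may be infinite. Whenever $H_s$ is defined by its quadratic form, as in [2], the eigenfunctions with negative eigenvalues span such a subspace. Hence $N_{<0}(H_s)\le N(V)$.

Write $r_j(t)=e^{it}-\sum_{l=0}^{j}(it)^l/l!$.

**Theorem.**

**(a)** *If $s-d/2\notin\mathbb Z$, then*
$$
N(V)\le D+B_{d,s}\int|x|^{2s-d}V\,dx,\qquad B_{d,s}=\frac1{(2\pi)^{d}}\int_{\mathbb R^d}\frac{|r_n(\xi_1)|^2}{|\xi|^{2s}}\,d\xi<\infty .
$$

**(b)** *If $s-d/2=n\ge1$, then*
$$
N(V)-D\lesssim\int|x|^{2n}\bigl(1+\bigl|\ln|x|\bigr|\bigr)V\,dx .
$$

**(c)** *If $s=d/2$ and $v$ is in the domain of $(\ln\mathbf h)^{1/2}$, then*
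$$
N(V)-1\lesssim\|(\ln\mathbf h)^{1/2}v\|^2 .
$$

This contains all of (1). The weight in (b) is at most $1$ for $|x|\le1$, so it is everywhere at most the weight in (1). For (c), note that $\ln\ln\mathbf h\ge1$.

### What is new

The main contribution is the proof, which is complete in Sections 2–4. All three cases come from one counting lemma. The new device in the critical case is an explicit grid of $1+O(\int V)$ points on which a smoothed version of $u$ is required to vanish. This handles both spatial infinity and the singularity at $\xi=0$ directly on $\mathbb R^d$. It replaces the transfer from the torus and the separate low-frequency estimate.

The proof also improves each line of (1):

- In (a), the constant is explicit and optimal (Section 5). For example, $B_{1,1}=1$ is Bargmann's constant.
- In (b), $V$ need not be integrable near the origin.
- In (c), the factor $(\ln\ln\mathbf h)^{1/2+\varepsilon}$ is absent. The authors of [2] suggested that it might be an artifact of their proof.

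The intermediate $L\log L$ bound (4) below can also be assembled from [14] and [2], so only its proof is claimed as new.

Several ideas are borrowed. Imposing a condition at a point and then taking a trace is the classical route to Bargmann-type bounds; see [9]. Splitting into a bounded part and a Hilbert–Schmidt part at a frequency depending on $V(x)$ is Cwikel's idea [4], refined in [7] and used on the torus in [8]. We implement it with Rumin's formula for the kinetic energy [10, 11]; see also [6]. The level-set argument in Section 4.2 follows Chemin and Xu [3] and Rumin [11]. No result from these papers is used in the proof.

## 2. The counting lemma

For a measurable function $k$ on $\mathbb R^d\times\mathbb R^d$, set
$$
G(x)=\frac1{(2\pi)^{d}}\int\frac{|k(x,\xi)|^2}{|\xi|^{2s}}\,d\xi,\qquad
Ku(x)=\frac1{(2\pi)^{d/2}}\int k(x,\xi)\,\hat u(\xi)\,d\xi .
$$
If $G(x)<\infty$ and $u\in H^s$, the second integral converges absolutely by Cauchy–Schwarz.

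**Lemma.** *Suppose that $G$ is finite everywhere. Let $X\subset H^s$ be a subspace of codimension at most $M$, and let $0\le\theta<1$. If*
$$
\|v\,(u-Ku)\|^2\le\theta^2\,\mathcal E(u)\qquad\text{for all }u\in X,
$$
*then*
$$
N(V)\le M+(1-\theta)^{-2}\int VG\,dx .
$$

*Proof.* Let $L$ be a finite-dimensional space satisfying (2). Choose a basis $u_1,\dots,u_J$ of $L\cap X$ such that the functions $|\xi|^s\hat u_j$ are orthonormal in $L^2$. Then $J\ge\dim L-M$.

By (2), $1<\|vu_j\|\le\theta+\|vKu_j\|$. Bessel's inequality, applied to $(2\pi)^{-d/2}|\xi|^{-s}\,\overline{k(x,\xi)}$ for fixed $x$, gives $\sum_j|Ku_j(x)|^2\le G(x)$. Therefore
$$
(1-\theta)^2J\le\sum_j\|vKu_j\|^2\le\int VG\,dx .\qquad\square
$$

## 3. The super-critical case

Taylor's formula gives $|r_j(t)|\le|t|^{j+1}/(j+1)!$ for $j\ge-1$, where $r_{-1}(t)=e^{it}$. Since also $r_j(t)=r_{j-1}(t)-(it)^j/j!$, we have for $j\ge0$
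$$
|r_j(x\cdot\xi)|\le2\min(\tau^j,\tau^{j+1}),\qquad \tau=|x||\xi| .
\tag{3}
$$
If $u\in H^s$ and $|\alpha|<s-d/2$, then $\xi^\alpha\hat u\in L^1$ by Cauchy–Schwarz.

**Proof of (a).** Define $X$ by the $D$ conditions
$$
\int\xi^\alpha\hat u\,d\xi=0\qquad(|\alpha|\le n),
$$
and take $k(x,\xi)=r_n(x\cdot\xi)$. By Fourier inversion, $Ku=u$ for $u\in X$. Rotation and scaling give $G(x)=B_{d,s}|x|^{2s-d}$. The constant is finite by (3), because $2n<2s-d<2n+2$. Apply the Lemma with $\theta=0$. $\square$

**Proof of (b).** The moments of order $n$ may now diverge, so we truncate them. Define $X$ by the $D$ conditions
$$
\int\xi^\alpha\hat u\,d\xi=0\quad(|\alpha|<n),\qquad \int_{|\xi|\le1}\xi^\alpha\hat u\,d\xi=0\quad(|\alpha|=n).
$$
Take $k(x,\xi)=r_n(x\cdot\xi)$ for $|\xi|\le1$ and $k(x,\xi)=r_{n-1}(x\cdot\xi)$ for $|\xi|>1$. Again $Ku=u$ for $u\in X$. We have $G(0)=0$. For $x\neq0$, (3) and polar coordinates give
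$$
G(x)\lesssim|x|^{2n}\left(\int_0^{|x|}\min(1,\tau^2)\frac{d\tau}\tau+\int_{|x|}^\infty\min(\tau^{-2},1)\frac{d\tau}\tau\right)
\le|x|^{2n}\bigl(1+\bigl|\ln|x|\bigr|\bigr).
$$
Apply the Lemma with $\theta=0$. $\square$

## 4. The critical case

Let $s=d/2$ and $m=\int V\,dx=\|v\|^2<\infty$. We may assume $m>0$, since otherwise $N(V)=0$. For $u\in L^2$ and $E,R>0$, define
$$
P_Eu(x)=\frac1{(2\pi)^{d/2}}\int_{|\xi|^d\le E}e^{ix\cdot\xi}\,\hat u(\xi)\,d\xi,
$$
$$
S_Ru(x)=\frac1R\int_0^RP_Eu(x)\,dE=\frac1{(2\pi)^{d/2}}\int\Bigl(1-\frac{|\xi|^d}R\Bigr)_+e^{ix\cdot\xi}\,\hat u(\xi)\,d\xi .
$$
Both are jointly continuous in $x$ and the parameter.

### 4.1. An $L\log L$ bound

We first prove
$$
N(V)-1\lesssim\int V\Bigl(1+\ln(1+|x|)+\ln\bigl(1+V/m\bigr)\Bigr)dx .
\tag{4}
$$

**Step 1: smoothing.** Put $R(x)=m+4V(x)$. Cauchy–Schwarz in $E$ gives
$$
V(x)\,\bigl|u(x)-S_{R(x)}u(x)\bigr|^2\le\frac{V(x)}{R(x)}\int_0^{R(x)}|u(x)-P_Eu(x)|^2\,dE .
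$$
Use $V/R\le1/4$, extend the integral to all $E>0$, and integrate in $x$. By Plancherel's theorem, for $u\in H^{d/2}$,
$$
\int V(x)\,\bigl|u(x)-S_{R(x)}u(x)\bigr|^2dx\le\frac14\int_0^\infty\!\!\int_{|\xi|^d>E}|\hat u|^2\,d\xi\,dE=\frac14\,\mathcal E(u).
\tag{5}
$$

**Step 2: the grid.** Put $\ell=m^{1/d}$ and
$$
Y=\Bigl\{\frac j{\ell-|j|}:\ j\in\mathbb Z,\ |j|<\ell\Bigr\}^d\subset\mathbb R^d .
$$
This set has one point if $\ell\le1$, and at most $(3\ell)^d$ points otherwise. So $\#Y\le1+3^dm$.

Given $t\ge0$, take $j=\lfloor\ell t/(1+t)\rfloor$ and $g=j/(\ell-j)$. Then
$$
\frac{t-g}{(1+t)(1+g)}=\frac t{1+t}-\frac j\ell\in\Bigl[0,\frac1\ell\Bigr),
$$
so $0\le t-g\le(1+t)^2/\ell$. Negative $t$ are treated symmetrically. Rounding each coordinate in this way gives a measurable map $y:\mathbb R^d\to Y$ with
$$
|x-y(x)|\le\sqrt d\,\rho(x),\qquad\text{where }\ \rho(x)=(1+|x|)^2/\ell .
$$

**Step 3: counting.** Let $X=\{u\in H^{d/2}: S_mu=0\text{ on }Y\}$, which has codimension at most $\#Y$. Take
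$$
k(x,\xi)=a\,e^{ix\cdot\xi}-b\,e^{iy(x)\cdot\xi},\qquad a=\Bigl(1-\frac{|\xi|^d}{R(x)}\Bigr)_+,\quad b=\Bigl(1-\frac{|\xi|^d}m\Bigr)_+ .
$$
For $u\in X$,
$$
Ku(x)=S_{R(x)}u(x)-S_mu(y(x))=S_{R(x)}u(x).
$$
Thus (5) is the hypothesis of the Lemma with $\theta=1/2$.

It remains to bound $G$. Since $0\le b\le a\le1$, we have $|k|\le2$, and $k=0$ for $|\xi|^d>R(x)$. Moreover $1-b=\min(1,(|\xi|/\ell)^d)\le|\xi|/\ell$, so
$$
|k(x,\xi)|\le(1-b)+|x-y(x)|\,|\xi|\le(1+\sqrt d)\,\rho(x)\,|\xi| .
$$
Use polar coordinates with $\tau=\rho(x)|\xi|$. Since $\rho R^{1/d}\ge1$,
$$
G(x)\lesssim\int_0^{\rho(x)R(x)^{1/d}}\min(1,\tau^2)\frac{d\tau}\tau=\frac12+2\ln(1+|x|)+\frac1d\ln\Bigl(1+\frac{4V(x)}m\Bigr).
$$
The Lemma gives $N(V)\le1+3^dm+4\int VG\,dx$, which proves (4).

### 4.2. Proof of (c)

We bound the right side of (4) in terms of $\mathbf h$. The ball $\{|\xi|^d\le E\}$ has volume at most $2^dE$, so Cauchy–Schwarz gives $|P_Ev|^2\le Em/\pi$. On the set $\{V>Em\}$ we therefore have $|P_Ev|\le\frac23v$, and hence $V\le9|v-P_Ev|^2$. It follows that
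$$
\begin{aligned}
\int V\ln(1+V/m)\,dx&=\int_0^\infty\!\!\int_{\{V>Em\}}V\,dx\,\frac{dE}{1+E}\\
&\le9\int_0^\infty\|v-P_Ev\|^2\,\frac{dE}{1+E}
=9\int\ln(1+|\xi|^d)\,|\hat v|^2\,d\xi .
\end{aligned}
$$
Thus (4) implies
$$
N(V)-1\lesssim\|v\|^2+\langle v,\ln(1+|x|^2)\,v\rangle+\langle v,\ln(1-\Delta)\,v\rangle ,
\tag{6}
$$
where the brackets denote quadratic forms with values in $[0,\infty]$.

Let $A$ be either $1+|x|^2$ or $1-\Delta$. Since $-\Delta+|x|^2\ge1$, we have $1\le A\le d\,\mathbf h$ as forms. Hence $(A+t)^{-1}\ge(d\,\mathbf h+t)^{-1}$ for $t\ge0$. The formula
$$
\ln\lambda=\int_0^\infty\Bigl(\frac1{1+t}-\frac1{\lambda+t}\Bigr)dt\qquad(\lambda\ge1),
$$
the spectral theorem and Tonelli's theorem now give
$$
\langle v,(\ln A)\,v\rangle\le(\ln d)\,\|v\|^2+\|(\ln\mathbf h)^{1/2}v\|^2 .
$$
Finally, $\|v\|\le\|(\ln\mathbf h)^{1/2}v\|$. Inserting these bounds in (6) proves (c). $\square$

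This completes the proof of the Theorem, and hence of (1).

## 5. Supplement: the constant in (a) is optimal

This section is not needed for the Theorem.

**Proposition.** *Let $s-d/2\notin\mathbb Z$ and $0<B<B_{d,s}$. There is a bounded, compactly supported $V\ge0$ with*
$$
N_{<0}(H_s)\ge D+1\qquad\text{and}\qquad B\int|x|^{2s-d}V\,dx<1 .
$$

*Proof.* Let $\mathcal P$ be the space of polynomials of degree at most $n$, with any norm $|\cdot|_{\mathcal P}$. Define a smooth function $u\in H^s$ by
$$
\hat u(\xi)=\overline{r_n(\xi_1)}\,|\xi|^{-2s}\,\mathbf 1_{\{1/T<|\xi|<T\}} .
$$
Let $w$ be $u$ minus its Taylor polynomial of degree $n$ at $0$, so that $w=Ku$ for the kernel used in (a). With $e_1=(1,0,\dots,0)$, we have $w(e_1)=(2\pi)^{-d/2}\mathcal E(u)$. Hence $|w(e_1)|^2/\mathcal E(u)\to B_{d,s}$ as $T\to\infty$.

Fix $T$ and $\mu$ with $\mathcal E(u)/|w(e_1)|^2<\mu<1/B$. Spreading the mass $\mu$ uniformly over a small ball about $e_1$ gives a potential $V_1$ such that, for some $\delta\in(0,1)$,
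$$
(1-\delta)\int V_1|w|^2>\mathcal E(u),\qquad B\int|x|^{2s-d}V_1<1 .
$$

Fix $\beta\in(2n,2s-d)$ and let $W_\eta=\eta^{-d-\beta}\mathbf 1_{\{|x|<\eta\}}$ for $0<\eta<1$. Since $w=O(|x|^{n+1})$ near $0$, both $\int W_\eta|w|^2$ and $\int W_\eta|x|^{2s-d}$ tend to $0$ with $\eta$. By scaling, there is $c>0$ with $\int W_\eta|p|^2\ge c\,\eta^{2n-\beta}|p|_{\mathcal P}^2$ for all $p\in\mathcal P$.

Put $V=V_1+W_\eta$. For $z\in\mathbb C$ and $p\in\mathcal P$,
$$
\int V|zw+p|^2\ge|z|^2\Bigl((1-\delta)\int V_1|w|^2-\int W_\eta|w|^2\Bigr)+\frac12\int W_\eta|p|^2-\frac1\delta\int V_1|p|^2 .
$$
So we can fix $\eta$ small enough that $B\int|x|^{2s-d}V<1$ and the form
$$
(z,p)\mapsto\int V|zw+p|^2-|z|^2\mathcal E(u)
$$
is positive definite on $\mathbb C\oplus\mathcal P$. Since $u-w\in\mathcal P$, it remains positive definite when $w$ is replaced by $u$.

Take $\chi\in C_c^\infty$ equal to $1$ near $0$, and put $f=zu+p\,\chi(\cdot/\Lambda)$. For large $\Lambda$, $f=zu+p$ on the support of $V$. Also, for $|\alpha|\le n$,
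$$
\mathcal E\bigl(x^\alpha\chi(x/\Lambda)\bigr)=\Lambda^{2|\alpha|+d-2s}\,\mathcal E(x^\alpha\chi)\to0\qquad(\Lambda\to\infty).
$$
Hence $(z,p)\mapsto\int V|f|^2-\mathcal E(f)$ is positive definite for large $\Lambda$. The functions $f$ therefore form a space of dimension $D+1$ satisfying (2). As $V$ is bounded with compact support, $H_s$ has essential spectrum $[0,\infty)$, and the min–max principle gives $N_{<0}(H_s)\ge D+1$. $\square$
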